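\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\VaR}{V@R}
\DeclareMathOperator{\RV}{RV}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{A Short Proof of the Asymptotic Diversification Theorem
for Value-at-Risk with Heterogeneous Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we give a short proof of a recent theorem of Chen, Cheung,
Ling, Tang and Yam on Value-at-Risk (V@R) at high confidence levels. The theorem
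concerns portfolios whose heaviest risks have regularly varying tails with one
index $\alpha$ and are coupled by an Archimedean survival copula with a
regularly varying generator. It states that, in the limit, V@R is:
i) superadditive for $\alpha<1$; ii) additive for $\alpha=1$; and
iii) subadditive for $\alpha>1$. The marginals need be neither continuous nor
tail-equivalent. We condition on the angular part of the copula, after which
every dominating risk is a nondecreasing function of the same scalar random
variable. The theorem then follows, in its full generality, from univariate
regular variation, bounded convergence and Jensen's inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Value-at-Risk (V@R) of a loss $X$ at level $p\in(0,1)$ is its left
$p$-quantile. It is characterized by
\begin{equation}\label{eq:var}
\VaR_p(X)\le x\quad\Longleftrightarrow\quad \PP(X>x)\le 1-p,
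\qquad x\in\mathbb R.
\end{equation}
We consider $d\ge2$ nonnegative losses $X_1,\ldots,X_d$ with survival functions
$\overline F_i(x):=\PP(X_i>x)$ and partial sums $S_m:=X_1+\cdots+X_m$. The
effect of pooling them is measured by the diversification ratio
\[
D_p:=\frac{\VaR_p(S_d)}{\sum_{i=1}^d\VaR_p(X_i)}.
\]
V@R is subadditive for this portfolio when $D_p\le1$ and superadditive when
$D_p\ge1$. The question is which of the two prevails as $p\uparrow1$.

For identically distributed heavy-tailed risks under Archimedean dependence, the
tail of $S_d$ was determined in \cite{w03,alw04}, and \cite{enw09} showed that
the answer changes as the tail index $\alpha$ crosses one. Under multivariate
regular variation, the tail of the sum and this transition can be read off from
the spectral measure; see \cite{bfg06,mr10}. Copulae with a stable tail
dependence function were treated in \cite{zlyxs23}. Recently, Chen, Cheung,
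Ling, Tang and Yam \cite[Theorem 3.10]{cclty26} proved, under regularly varying
Archimedean survival dependence, that a common tail index alone gives
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&\liminf_{p\uparrow1}D_p\ge1,&&\text{if }0<\alpha<1;\\
&\lim_{p\uparrow1}D_p=1,&&\text{if }\alpha=1;\\
&\limsup_{p\uparrow1}D_p\le1,&&\text{if }\alpha>1.
\end{aligned}
\right.
\end{equation}
The ratios $\overline F_i/\overline F_j$ may oscillate between $0$ and
$\infty$, and lighter-tailed risks may be added
\cite[Theorem 3.14]{cclty26}. Their proof establishes a $d$-dimensional
conditional weak limit, removes a truncation, and transforms the resulting
integral into an expectation to which Jensen's inequality applies. Risks that
become negligible along a subsequence are split off and estimated separately.

Our aim is to prove \eqref{eq:main} without any multivariate limit theorem. We
write
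\[
X_i=g_i(TW_i),\qquad i=1,\ldots,d,
\]
where $g_i$ is a reparametrized quantile function, $T$ is a scalar with tail
index one, and $\mathbf W=(W_1,\ldots,W_d)$ is a bounded vector independent of
$T$. Given $\mathbf W$, the risks are comonotonic, so $S_d$ exceeds a level
exactly when $T$ passes a threshold. The definition of regular variation
locates this threshold, and averaging over $\mathbf W$ produces the required
expectation directly.

The ingredients have known sources. The representation is that of McNeil and
Ne\v{s}lehov\'a \cite{mn09}. The tail behavior of its radial part is due to
Larsson and Ne\v{s}lehov\'a \cite{l08,ln11}; we include a proof of the case we
need. Conditioning on the angular part was used by Cossette, Marceau, Nguyen
and Robert \cite[Section 3.2]{cmnr17} to construct Monte Carlo estimators of
$\PP(S_d>x)$, and averaging over an independent multiplier is the idea of
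Breiman's lemma \cite{b65}. From \cite{cclty26} we retain the passage to a
subsequence of V@R proportions, the quantile inversion and the final use of
Jensen's inequality. Our contribution is the replacement of the aggregate-tail
analysis, which makes up most of that proof.

Section \ref{sec:prelim} states the assumptions and derives the representation.
Section \ref{sec:main} proves \eqref{eq:main}, first for a common tail index
and then with lighter-tailed additions. Section \ref{sec:discussion} compares
the argument with the existing ones.

\section{Model and Preliminaries}\label{sec:prelim}

\subsection{Regularly Varying Tails}

For a measurable, eventually positive function $f$, we write $f\in\RV_\rho$ if
$f(tx)/f(x)\to t^\rho$ as $x\to\infty$ for each $t>0$. Regular variation at zero
is defined in the same way with $x\downarrow0$. We use two textbook facts.
\begin{enumerate}[label=(R\arabic*)]
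\item\label{R1} \emph{Inversion and composition} \cite[Proposition 0.8]{r87}.
If $f\in\RV_\rho$ is nondecreasing and $\rho>0$, then
$f^\leftarrow(y):=\inf\{x:f(x)\ge y\}$ is in $\RV_{1/\rho}$. If $f\in\RV_\rho$
and $g\in\RV_\sigma$ with $\sigma>0$, then $f\circ g\in\RV_{\rho\sigma}$.
\item\label{R2} \emph{Monotone density theorem} \cite[Section 1.7]{bgt87}.
If $f\ge0$ is nondecreasing and $y\mapsto\int_0^yf(x)\,dx$ is regularly varying
at zero with index $\rho>0$, then $f$ is regularly varying at zero with index
$\rho-1$.
\end{enumerate}

\begin{assumption}[Marginals]\label{ass:marg}
There is an $\alpha>0$ such that $\overline F_i\in\RV_{-\alpha}$ for all $i$.
Equivalently, all $X_i$ lie in the Fr\'echet maximum domain of attraction with
index $\alpha$.
\end{assumption}

\subsection{Archimedean Dependence as a One-Factor Model}

\begin{assumption}[Dependence]\label{ass:dep}
For all $x_1,\ldots,x_d\in\mathbb R$,
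\[
\PP(X_1>x_1,\ldots,X_d>x_d)
=C^\psi\bigl(\overline F_1(x_1),\ldots,\overline F_d(x_d)\bigr),
\]
where $C^\psi(\mathbf u)=\psi^{-1}(\psi(u_1)+\cdots+\psi(u_d))$ is a copula,
and the generator $\psi:[0,1]\to[0,\infty]$ is a decreasing bijection that is
regularly varying at zero with index $-\gamma<0$.
\end{assumption}

Let $\mathbf V$ be uniformly distributed on the simplex
$\Delta:=\{\mathbf v\in[0,1]^d:\sum_iv_i=1\}$, so that
$\PP(V_i>y)=(1-y)_+^{d-1}$ for $y\ge0$. The only fact about copulae that we
quote is \cite[Theorem 3.1(ii)]{mn09}, which holds for every Archimedean
copula: if $\mathbf U$ has distribution function $C^\psi$, then
\begin{equation}\label{eq:mn}
\bigl(\psi(U_1),\ldots,\psi(U_d)\bigr)\overset{\mathrm d}{=}R\,\mathbf V
\end{equation}
for some random variable $R>0$ independent of $\mathbf V$. Put
\[
T:=R^{1/\gamma},\qquad W_i:=V_i^{1/\gamma}\in(0,1],\qquad
\mu:=\EE W_1=\cdots=\EE W_d,
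\]
and, for $z>0$,
\[
H(z):=\psi^{-1}(z^\gamma),\qquad g_i(z):=\VaR_{1-H(z)}(X_i).
\]
The function $H$ is a decreasing bijection from $(0,\infty)$ onto $(0,1)$, so
each $g_i$ is nondecreasing.

\begin{lemma}[One-factor representation]\label{lem:factor}
Under Assumptions \ref{ass:marg} and \ref{ass:dep}:
\begin{enumerate}[label=(\roman*)]
\item $(X_1,\ldots,X_d)\overset{\mathrm d}{=}(g_1(TW_1),\ldots,g_d(TW_d))$;
\item $g_i\in\RV_{1/\alpha}$ for every $i$;
\item $\PP(T>sz)/H(z)\to1/(\mu s)$ as $z\to\infty$, for every $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:mn}, the variables $U_i:=\psi^{-1}(RV_i)=H(TW_i)$ have joint
distribution function $C^\psi$. By \eqref{eq:var}, $g_i(TW_i)>x_i$ if and only
if $U_i<\overline F_i(x_i)$. The two vectors thus have the same joint survival
function.

(ii) The function $1/\psi^{-1}$ is the inverse of $x\mapsto\psi(1/x)$, which is
in $\RV_\gamma$. Hence \ref{R1} gives, in turn, $\psi^{-1}\in\RV_{-1/\gamma}$,
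$1/H\in\RV_1$, and $g_i=(1/\overline F_i)^\leftarrow\circ(1/H)\in\RV_{1/\alpha}$.

(iii) Let $J_0(y):=\PP(1/R<y)$ and $J_j(y):=\EE[(y-1/R)_+^j]$ for $j\ge1$. These
functions are nondecreasing, and $J_j(y)=j\int_0^yJ_{j-1}(x)\,dx$ by Fubini's
theorem. Moreover,
\[
J_{d-1}(y)=y^{d-1}\,\PP(RV_1>1/y)=y^{d-1}\psi^{-1}(1/y)
\]
is regularly varying at zero with index $d-1+1/\gamma$. After $d-1$
applications of \ref{R2}, $J_0$ is regularly varying at zero with index
$1/\gamma$. Therefore $\overline F_T(z):=\PP(T>z)=J_0(z^{-\gamma})$ is in
$\RV_{-1}$. Finally, $H(z)=\PP(U_1<H(z))=\PP(TW_1>z)$, so
\[
\frac{H(z)}{\overline F_T(z)}
=\EE\left[\frac{\overline F_T(z/W_1)}{\overline F_T(z)}\right]\to\EE W_1=\mu,
\]
because the integrand is at most one and tends to $W_1$. Together with
$\overline F_T\in\RV_{-1}$, this proves (iii).
\end{proof}

\section{Asymptotic Aggregation of Value-at-Risk}\label{sec:main}

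\subsection{Risks with a Common Tail Index}

\begin{theorem}[Common tail index; Theorem 3.10 of \cite{cclty26}]
\label{thm:main}
Under Assumptions \ref{ass:marg} and \ref{ass:dep}, the diversification ratio
satisfies \eqref{eq:main}.
\end{theorem}

\begin{proof}
It suffices to show that every sequence $p_n\uparrow1$ has a subsequence along
which $D_{p_n}$ converges, with a limit that is at least one if $\alpha\le1$
and at most one if $\alpha\ge1$. Define $z_n\to\infty$ by $H(z_n)=1-p_n$, so
that
\[
A_n:=\sum_{i=1}^d\VaR_{p_n}(X_i)=\sum_{i=1}^dg_i(z_n)\to\infty.
\]
Pass to a subsequence along which $g_i(z_n)/A_n\to r_i$ for all $i$, with
$\mathbf r\in\Delta$. Fix $t>0$, and for $\mathbf w\in(0,1]^d$ put
\[
k(\mathbf w):=\Bigl(\sum_{i=1}^dr_iw_i^{1/\alpha}\Bigr)^{\alpha}>0,
\qquad
f_n(\mathbf w):=\frac{\PP\bigl(\sum_{i=1}^dg_i(Tw_i)>tA_n\bigr)}{1-p_n}.
\]

We first keep $\mathbf w$ fixed. By Lemma \ref{lem:factor}(ii), for every
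$s>0$,
\begin{equation}\label{eq:ray}
\frac1{A_n}\sum_{i=1}^dg_i(sz_nw_i)
=\sum_{i=1}^d\frac{g_i(z_n)}{A_n}\,\frac{g_i(sw_iz_n)}{g_i(z_n)}
\to\bigl(s\,k(\mathbf w)\bigr)^{1/\alpha}.
\end{equation}
Let $0<s_-<t^\alpha/k(\mathbf w)<s_+$. The limit in \eqref{eq:ray} is below $t$
at $s_-$ and above $t$ at $s_+$. Since the $g_i$ are nondecreasing, for all
large $n$ we have
\[
\{T>s_+z_n\}\subseteq\Bigl\{\sum_{i=1}^dg_i(Tw_i)>tA_n\Bigr\}
\subseteq\{T>s_-z_n\}.
\]
Applying Lemma \ref{lem:factor}(iii) and then letting
$s_\pm\to t^\alpha/k(\mathbf w)$, we obtain
$f_n(\mathbf w)\to k(\mathbf w)/(\mu t^\alpha)$.

We next average over $\mathbf W$. By monotonicity,
$0\le f_n(\mathbf w)\le f_n(1,\ldots,1)$, and the right-hand side is bounded in
$n$ because it converges. Lemma \ref{lem:factor}(i), the independence of $T$
and $\mathbf W$, and bounded convergence give
\begin{equation}\label{eq:tail}
\frac{\PP(S_d>tA_n)}{1-p_n}=\EE f_n(\mathbf W)\to\Bigl(\frac Kt\Bigr)^\alpha,
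\qquad\text{where }K:=\Bigl(\frac{\EE k(\mathbf W)}{\mu}\Bigr)^{1/\alpha}.
\end{equation}
This limit is above one for $t<K$ and below one for $t>K$. By \eqref{eq:var},
we eventually have $\VaR_{p_n}(S_d)>tA_n$ in the first case and
$\VaR_{p_n}(S_d)\le tA_n$ in the second. Hence $D_{p_n}\to K$.

Finally, if $\alpha\ge1$, then Jensen's inequality gives
$k(\mathbf W)\le\sum_ir_iW_i$. The right-hand side has mean $\mu$, so $K\le1$.
If $\alpha\le1$, the inequality is reversed and $K\ge1$.
\end{proof}

\subsection{Lighter-Tailed Additions}

Since \eqref{eq:tail} holds for every $t>0$, the same proof accommodates
further risks with lighter tails.

\begin{theorem}[Several dominating risks; Theorem 3.14 of \cite{cclty26}]
\label{thm:dom}
Let $2\le m\le d$. Suppose that the subvector $(X_1,\ldots,X_m)$ satisfies
Assumptions \ref{ass:marg} and \ref{ass:dep}, and that
$\overline F_i(x)=o(\overline F_1(x))$ as $x\to\infty$ for every $i>m$. Then
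the diversification ratio of the whole portfolio satisfies \eqref{eq:main}.
\end{theorem}

\begin{remark}
The added risks may depend on each other and on $X_1,\ldots,X_m$ in any way.
In \cite{cclty26} their tails are assumed negligible against each of
$\overline F_1,\ldots,\overline F_m$; one of these comparisons is enough.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
Given $p_n\uparrow1$, apply the preceding proof to $(X_1,\ldots,X_m)$. Along a
subsequence, \eqref{eq:tail} holds for $S_m$ with
$A_n=\sum_{i\le m}\VaR_{p_n}(X_i)$, where $K\ge1$ if $\alpha\le1$ and $K\le1$
if $\alpha\ge1$. Since $A_n\ge\VaR_{p_n}(X_1)$, we have
$\overline F_1(A_n)\le1-p_n$. As $\overline F_1\in\RV_{-\alpha}$, it follows
that
\begin{equation}\label{eq:light}
\overline F_i(\epsilon A_n)=o\bigl(\overline F_1(\epsilon A_n)\bigr)=o(1-p_n),
\qquad i>m,\ \epsilon>0.
\end{equation}
By \eqref{eq:var}, $\VaR_{p_n}(X_i)=o(A_n)$ for $i>m$, so the denominator of
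$D_{p_n}$ is asymptotic to $A_n$. For the numerator, let $0<\epsilon<t/d$. Then
\[
\PP(S_m>tA_n)\le\PP(S_d>tA_n)
\le\PP\bigl(S_m>(t-d\epsilon)A_n\bigr)+\sum_{i>m}\overline F_i(\epsilon A_n).
\]
Divide by $1-p_n$, let $n\to\infty$ using \eqref{eq:light}, and then let
$\epsilon\downarrow0$. This shows that \eqref{eq:tail} holds for $S_d$ with the
same $A_n$ and $K$. As before, $D_{p_n}\to K$, and \eqref{eq:main} follows.
\end{proof}

\section{Discussion}\label{sec:discussion}

The constant in \eqref{eq:tail} is the one found in \cite{cclty26}. Indeed, if
$E_1,\ldots,E_d$ are independent standard exponentials with sum $G$, we may
take $V_i=E_i/G$, and then $\mathbf V$ is independent of $G$. Multiplying both
$\EE k(\mathbf W)$ and $\mu$ by $\EE G^{1/\gamma}$ gives
\[
K^\alpha=\frac1{\Gamma(1+1/\gamma)}\,
\EE\Bigl[\Bigl(\sum_{i=1}^dr_iE_i^{1/(\alpha\gamma)}\Bigr)^\alpha\Bigr],
\]
which is the expression in \cite[Lemma 3.4]{cclty26} with $r_i^\alpha$ in place
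of the tail ratios. There the simplex appears at the end, through a change of
variables in the limiting integral. Using it before passing to the limit saves
work in four places.
\begin{enumerate}[label=\roman*)]
\item The limits \eqref{eq:ray} and \eqref{eq:tail} replace the conditional
weak convergence, the limiting density, the truncation estimate and the changes
of variables in \cite[Theorem 3.1, Lemmas 3.2 and 3.4]{cclty26}.
\item Zero weights $r_i$ are allowed in \eqref{eq:ray}, so the portfolio need
not be split along the subsequence, and Potter's bounds are not used.
\item The identity $\VaR_{p_n}(X_i)=g_i(z_n)$ is exact even when the marginals
have atoms, so no estimate such as \cite[Lemma 2.1]{cclty26} is required.
\item Lighter risks are absorbed directly into \eqref{eq:tail}, without first
proving that $S_m$ has a regularly varying tail
\cite[Corollary 3.12]{cclty26}.
\end{enumerate}

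A second route to \eqref{eq:main}, in the spirit of \cite{bfg06,mr10}, is
outlined in \cite[Section 5]{cclty26}. It starts from a stable tail dependence
function and its spectral representation, constructs a limit measure, and
passes from orthants to moving half-spaces by weak convergence and the
continuous mapping theorem. That route is aimed at a wider class of copulae
than the one treated here. In the Archimedean case those steps can all be
omitted, because the decomposition into independent radial and angular parts,
which they produce for the limit, already holds exactly for the model.

\end{document}
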